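\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Bell's theorem for two observers in every run, from certain predictions only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two observers who apply EPR's criterion once to their actual results cannot reach a contradiction in every run. With $n$ outcomes on one side, the smallest fraction of runs that escape is of order $1/n$. One further certain prediction on each side is enough: finitely many copies of any pure state with two unequal nonzero Schmidt coefficients then give a contradiction in every run. Maximally entangled states never do.
\end{abstract}
\maketitle

Proofs of Bell's theorem without inequalities \cite{GHZ,Hardy,Cabello} start from EPR's criterion, by which a value that can be predicted with certainty from a distance is an element of reality \cite{EPR}. LiMing, Tang and Liao \cite{LTL} objected that these proofs use more than can be predicted in the joint measurement actually made (see also \cite{NS}). Cabello's proof \cite{Cabello} is their main example. Alice holds particles (1,3) and Bob holds particles (2,4) of two singlets. Her results fix $\sigma_{z2}\sigma_{z4}$ and $\sigma_{x2}\sigma_{x4}$, and his fix $\sigma_{z1}\sigma_{x3}$ and $\sigma_{x1}\sigma_{z3}$. The contradiction appears only when single observables such as $\sigma_{z2}$ also receive values, although no result of the run predicts them.

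Cabello and Garc\'{\i}a-Alcaine \cite{CG} called the values predicted from actual results strong elements of reality. They showed that for three observers these can conflict in every run; see also Mansfield \cite{Mansfield}. For two observers, Hardy's argument \cite{Hardy} uses only such values, but works in about 9\% of the runs. Ladders of predictions approach 50\% for qubits \cite{Boschi}, and about 40\% has been found with more outcomes \cite{Chen,Meng}. Independent repetitions raise these fractions but always leave some runs unaffected. Here we determine how many steps of prediction two observers need in order to cover every run.

Let Alice and Bob share a finite-dimensional state $\rho$ and perform general measurements $\{A_a\}$ and $\{B_b\}$ with finitely many outcomes. After a result on one side, the strongest property of the other side that is certain is the projector onto the support of its conditional state. Thus $a$ predicts a projector $Q_a$ on Bob's side. A test of $Q_a$ is now sure to succeed, and its success predicts a projector $P'_a$ on Alice's side. The same applies to $b$:
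\begin{equation}
a\Rightarrow Q_a\Rightarrow P'_a,\qquad b\Rightarrow P_b\Rightarrow Q'_b .
\label{chain}
\end{equation}
As in \cite{CG}, these properties are ascribed to a system before it is disturbed by a local measurement. Alice's first predictions alone cannot conflict, since they all hold in Bob's conditional state. We say that the run $(a,b)$ is contradictory in one step if
\begin{equation}
\tr[\rho\,(P_b\otimes Q_a)]=0,
\label{one}
\end{equation}
and contradictory within two steps if (\ref{one}) holds or
\begin{equation}
\tr[\rho\,(P'_a\otimes Q'_b)]=0.
\label{two}
\end{equation}
These are the patterns of Hardy's argument and of the next rung of the ladder. A local model that respects the zero probabilities in (\ref{chain})--(\ref{two}) cannot produce such a run. The reasoning uses no product rule, and it gives a value only to an observable whose value has been predicted.

\medskip\noindent\textbf{Theorem 1.} \emph{If Alice's measurement has $n$ outcomes, the probability of a contradiction in one step is at most $n/(n+4)$, in any dimension. For every $n$, a probability of at least $(n-1)/(n+15)$ can be reached.}

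\medskip\noindent\textbf{Theorem 2.} \emph{Let $\psi$ be a pure state with two unequal nonzero Schmidt coefficients. On finitely many copies of $\psi$, Alice and Bob have measurements for which every run is contradictory within two steps. If the nonzero Schmidt coefficients are all equal, no contradictory run ever occurs.}
\medskip

So the objection of \cite{LTL}, in the form (\ref{one}), applies to every two-observer proof that is meant to work in all runs, and exactly one more step overcomes it. Cabello's state is excluded even then, whatever is measured.

We first prove Theorem 1. By Naimark's theorem we may take the $A_a$ to be projectors. The embedding of Alice's space leaves $Q_a$ unchanged and carries $P_b$ along, so the same runs are contradictory. Put $\omega(B)=\tr_{\rm Bob}[(1\otimes B)\rho]$ and $\rho_A=\omega(1)$. A product of two positive operators vanishes if its trace does. Hence, for a pair obeying (\ref{one}),
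\[
A_a\,\omega(1-Q_a)=0,\qquad \omega(Q_a)P_b=0 .
\]
Since $\omega(B_b)=P_b\,\omega(B_b)$, it follows that
\begin{equation}
A_a\rho_A\,\omega(B_b)=0 .
\label{key}
\end{equation}
Let $\omega_a$ be the sum of $\omega(B_b)$ over those $b$ for which (\ref{one}) fails. Put $p_a=\tr(A_a\rho_A)$ and $h_a=\tr(A_a\omega_a)$, so that $h=\sum_ah_a$ is the probability of no contradiction. For $Z=\rho_AA_a$ and $W=\omega_aA_a$, Eq.~(\ref{key}) gives $Z^\dagger Z=Z^\dagger W$, and therefore
\[
(2Z-W)^\dagger(2Z-W)=W^\dagger W .
\]
The operators $2Z-W$ and $W$ thus have the same trace norm, and
\begin{align*}
2p_a-h_a&=\tr(2Z-W)\le\|W\|_1\\
&\le\|\omega_a^{1/2}\|_2\,\|\omega_a^{1/2}A_a\|_2\le\sqrt{h_a}.
\end{align*}
Summing over $a$ gives $2-h\le\sqrt{nh}$. Hence $4-4h\le nh$, which is the upper bound.

For the lower bound, take $0<p<1/2$ and the Hardy state $\alpha|00\rangle+\beta|01\rangle+\gamma|10\rangle+\delta|11\rangle$ with
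\[
\beta=\frac{2p}{\sqrt{1+2p}},\quad \gamma=\sqrt p,\quad \delta=\sqrt{1-2p},
\]
and $\alpha=-\beta\gamma\delta/(2p)$. Then $\alpha^2+\beta^2=p$. The results $(0,0)$ predict the vectors $(\alpha,\gamma)$ for Alice and $(\alpha,\beta)$ for Bob. Their joint amplitude is $2p\alpha+\beta\gamma\delta=0$, so this run is contradictory.

Suppose an arrangement with $n$ outcomes has $h\le H=16/(n+15)$, which is trivial for $n=1$. Add one such pair with $p=H/8$. Bob measures his new qubit as well as his old system. Alice measures her new qubit first. On result 0 she reports a new outcome, and on result 1 she performs her old measurement. The probability in (\ref{one}) factorizes, so a contradiction in either part is enough. The new arrangement has $n+1$ outcomes and
\[
h\le4p^2+(1-p)H=H-\frac{H^2}{16}\le\frac{16}{n+16}.
\]
This proves Theorem 1.

We turn to Theorem 2. Write a pure state in its Schmidt bases as $\sum_i\sqrt{D_i}\,|i\rangle|i\rangle$, with $D={\rm diag}(D_i)>0$. All vectors in the construction are real. Finding $u$ on one side leaves $D^{1/2}u$ on the other. Suppose Alice's effect is $uu^T$ and Bob finds $f$, and put $r=D^{1/2}u$. Up to normalization, the amplitudes of the run itself, of (\ref{one}) and of (\ref{two}) are
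\[
\ip rf,\qquad \ip r{Df},\qquad \ip r{D^2f}.
\]
Given an orthonormal basis for Bob, call $r$ \emph{admissible} if for each basis vector $f$ at least one of these three numbers is zero. We need to write $D$ as a sum of operators $rr^T$ with $r$ admissible. The vectors $u=D^{-1/2}r$ then form Alice's measurement.

It is enough to obtain $D$ as a \emph{real linear combination} of such operators, because further copies remove the negative coefficients. Indeed, suppose that $1=\sum_lw_lu_lu_l^T$ with real $w_l$ and admissible $D^{1/2}u_l$. The $u_l$ span the space, so for small $\epsilon>0$ the operator $R=1-\epsilon\sum_lu_lu_l^T$ is positive and $\|R\|<1$. On $J$ copies a telescoping sum gives
\begin{align}
1={}&\sum_lu_lu_l^T\otimes\big[\epsilon+(w_l-\epsilon)R^{\otimes(J-1)}\big]\nonumber\\
&+\epsilon\sum_{j=2}^J\sum_lR^{\otimes(j-1)}\otimes u_lu_l^T\otimes1^{\otimes(J-j)}.
\label{copies}
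\end{align}
For large $J$ every square bracket is positive. The identity is then a sum of rank-one effects, each with some $u_l$ as a tensor factor. Let Bob measure his basis on every copy. The three amplitudes factorize, and the factor containing $u_l$ makes one of them vanish, as required. (Copies also turn approximate exclusion into exact exclusion in \cite{PBR}, by a different construction.)

Admissibility imposes as many linear equations on $r$ as $r$ has components. To make one equation redundant we need a linear dependence, which we construct next. Suppose $D$ has eigenvalues proportional to $(\tau_1,\tau_2,\tau_3)=(1/T,1,T)$, and rescale $D$ so that they equal these numbers. Choose a plane $K_l$ in each of the three eigenspaces, and put $K=K_1\oplus K_2\oplus K_3$. Let $c_l\in\mathbb R^3$ be the unit vector along $(\tau_l^2,\sqrt T\tau_l,1)$. As $T\to\infty$ these tend to the three coordinate vectors. We take $T$ so large that $|\ip{c_i}{c_j}|<1/2$ for $i\ne j$, and the $c_l$ are then a basis. Such triples can be excluded by a measurement \cite{CFS}, and we use this idea in the following form.

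For $\{i,j,l\}=\{1,2,3\}$ choose $s_{il},s_{jl}\in K_l$ with squared lengths $1/2$ and inner product $\ip{c_i}{c_j}$. These two vectors are linearly independent. The linear map defined by $\iota c_i=\sum_{l\ne i}s_{il}$ is an isometry of $\mathbb R^3$ into $K$. The $K_l$ component of $\iota s$ vanishes exactly when $s$ is a multiple of $c_l$. Let $x,y,z$ be the images of the coordinate vectors. They are orthonormal, and inspection of each $K_l$ component gives
\begin{equation}
D^2x+\sqrt T\,Dy+z=0 .
\label{dep}
\end{equation}
Their span $U$ satisfies
\begin{equation}
DU\cap U=\{0\}.
\label{leak}
\end{equation}
To see this, suppose $D\iota s=\iota s'$. Then $\tau_ls-s'$ is a multiple of $c_l$ for each $l$. These three vectors lie in a plane, so one of them is zero. The other two then make $s$ a multiple of two different $c_l$, and so $s=0$.

Put $V={\rm span}(Dy,z)$, which is a plane by (\ref{leak}). Let $r_0$ be a nonzero vector of ${\rm span}(x,y)$ orthogonal to $Dy$. It is unique up to scale, because $\ip y{Dy}>0$.

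Now let $D$ belong to $\psi^{\otimes N}$, where $\psi$ has Schmidt rank $d$ and two squared Schmidt coefficients $0<\mu<\nu$. Fix an integer $t$ for which $T=(\nu/\mu)^t$ is large enough. For $N>3t$, the eigenvalues $\mu^{N-lt}\nu^{lt}$ with $l=1,2,3$ have multiplicity at least $N\ge4$. We can therefore choose two orthogonal spaces $K$ and $K'$ of the kind just described. Primes denote the objects belonging to $K'$.

We enlarge $K\oplus K'$ to an invariant space $C$ as follows. From each eigenspace of $D$ in the complement of $K\oplus K'$, add the whole eigenspace if its dimension is at most two, and one vector otherwise. There are at most $(N+1)^d$ eigenvalues, so
\[
q=\dim C\le12+2(N+1)^d .
\]
Fewer than $q$ eigenspaces remain outside $C$, each of dimension at least two. The largest has dimension at least $d^N/(N+1)^d-5$, which exceeds $2q$ for large $N$. By splitting planes off it, we divide the complement of $C$ into exactly $q$ orthogonal blocks $G_1,\dots,G_q$. On $G_i$ the operator $D$ is a scalar $\lambda_i$, and $\dim G_i=n_i-1$ with $n_i\ge3$.

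Choose an orthonormal basis $e_1,\dots,e_q$ of $C$ that contains $x,y,z,x',y',z'$. Call its other vectors free. We require of each free $e_i$ that

(a) $\ip{e_i}{Dr_0}\ne0$ and $\ip{e_i}{Dr'_0}\ne0$;

(b) its component in $K$ lies in no $K_l$, and its component in $K'$ lies in no $K'_l$.

\noindent The free vectors span a space that contains the three-dimensional complements of $U$ in $K$ and of $U'$ in $K'$. By this and (\ref{leak}), the requirements exclude only finitely many proper subspaces, so a generic choice meets them.

In $G_i$ take a regular simplex $g_{i1},\dots,g_{in_i}$, with $\sum_jg_{ij}=0$ and $\ip{g_{ij}}{g_{il}}=\delta_{jl}-1/n_i$. Bob's orthonormal basis is
\begin{equation}
f_{ij}=n_i^{-1/2}e_i+g_{ij}.
\label{basis}
\end{equation}

This basis has many admissible vectors. For $m\in C$ and $k=0,1,2$ define
\[
\eta_{ik}(m)=\lambda_i^{-k}\ip m{D^ke_i}.
\]
Assign a label $k(i,j)\in\{0,1,2\}$ to each $f_{ij}$, and let $\pi_{ik}$ be the fraction of the indices $j$ with $k(i,j)=k$. Suppose that
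\begin{equation}
\sum_k\pi_{ik}\,\eta_{ik}(m)=0\qquad(i=1,\dots,q).
\label{mean}
\end{equation}
Then the vector
\[
r=m-\sum_{i,j}n_i^{-1/2}\,\eta_{i,k(i,j)}(m)\,g_{ij}
\]
is admissible, since
\[
\ip r{D^kf_{ij}}=n_i^{-1/2}\lambda_i^k\big[\eta_{ik}(m)-\eta_{i,k(i,j)}(m)\big].
\]
Its component in $G_i$ has squared length
\begin{equation}
v_i=\sum_k\pi_{ik}\,\eta_{ik}(m)^2 .
\label{var}
\end{equation}
Permute the labels independently within each block. This component then has mean zero, and by the symmetry of the simplex its second moment is a multiple of the projector $\Pi_i$ onto $G_i$. The average of $rr^T$ is therefore $mm^T+\sum_iv_i\Pi_i/(n_i-1)$.

Let $Y$ be any real symmetric matrix with $\ip r{Yr}=0$ for all admissible $r$. We shall show that $\tr(YD)=0$. By duality, this puts $D$ in the linear span of the admissible $rr^T$. With $\beta_i=\tr(Y\Pi_i)/(n_i-1)$, the average just computed gives
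\begin{equation}
\ip m{Ym}+\sum_i\beta_iv_i=0
\label{dual}
\end{equation}
whenever (\ref{mean}) holds.

Give all vectors in the blocks attached to $x$, $y$ and $z$ the labels 2, 1 and 0, respectively. By (\ref{dep}), these three equations of (\ref{mean}) say only that $m$ lies in $L$, the orthogonal complement of $V$ in $C$. The corresponding $v_i$ vanish. Let $S$ be the set of the other indices. We are left with $q-3$ equations on the $(q-2)$-dimensional space $L$.

For $i\in S$ we now allow $\pi_i=(\pi_{i0},\pi_{i1},\pi_{i2})$ to be any real triple with sum 1. Call $\pi$ regular if the $q-3$ equations are independent, which is an open condition. Their signed maximal minors form a solution $m(\pi)\in L$. It is affine in each $\pi_i$, and it is nonzero exactly when $\pi$ is regular. Insert $m(\pi)$ in (\ref{var}) and (\ref{dual}). The left side of (\ref{dual}) becomes a polynomial of degree at most three in each $\pi_i$. It vanishes whenever all $n_i\pi_{ik}$ are nonnegative integers. These points form a triangular grid of order $n_i\ge3$, and such a grid determines a cubic polynomial. Applying this to one $i$ at a time shows that the polynomial is identically zero. By homogeneity in $m$, Eq.~(\ref{dual}) holds for every regular real $\pi$ and each of its solutions.

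These solutions fill an open subset of $L$. To show this we use a simple deformation. Let $m\ne0$ solve a regular system, with $\eta_{i0}(m)\ne\eta_{i1}(m)$ for all $i$ in a set $I\subseteq S$. Then each nearby $\tilde m\in L$ that obeys the equations with $i\notin I$ also solves a regular system: for $i\in I$, move a small weight between $\pi_{i0}$ and $\pi_{i1}$.

Start with $\pi_i=(1,0,0)$ for all $i\in S$. The solutions form the line $U\cap L$ spanned by $r_0$, so this $\pi$ is regular. By (a), the deformation applies with $I$ the set of free indices. It covers a neighborhood of $r_0$ in $L\cap U'^\perp$. For $e_i\in\{x',y',z'\}$ we have $\eta_{i0}=0$ on this space. On the other hand $\eta_{i1}$ does not vanish identically on it, because $De_i$ lies in $K'$ but not in $U'$, and hence not in $V\oplus U'$. So the neighborhood contains a point with $\eta_{i0}\ne\eta_{i1}$ for all $i\in S$. A second deformation, with $I=S$, covers an open subset of $L$.

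For $i\in S$ and $k>k'$, the form $\eta_{ik}-\eta_{ik'}$ is the inner product with a nonzero multiple of
\[
D^{k'}\big(D^{k-k'}-\lambda_i^{k-k'}\big)e_i .
\]
This vector has a nonzero component in $K'$, by (b) if $e_i$ is free and by (\ref{leak}) if $e_i\in U'$. It is therefore not in $V$, and the form is not zero on $L$. Consequently some regular $\pi$ has a solution $m$ at which $\eta_{i0},\eta_{i1},\eta_{i2}$ are distinct for every $i\in S$.

Near that point, the equations $\sum_k\pi_{ik}=1$, (\ref{mean}) and (\ref{var}) form a nonsingular Vandermonde system for each $\pi_i$. We may thus vary $m\in L$ and the numbers $v_i$, $i\in S$, independently, while $\pi$ stays regular. Equation (\ref{dual}) holds on an open set of these variables, so
\[
\ip m{Ym}=0\ \ (m\in L),\qquad\beta_i=0\ \ (i\in S).
\]
The same argument applies with $K$ and $K'$ exchanged. Hence every $\beta_i$ is zero. Moreover $\ip m{Ym}$ vanishes both on $K\subset L'$ and on $C\cap K^\perp\subset L$. These two spaces and the $G_i$ are invariant under $D$ and together make up the whole space. Taking the trace in an adapted eigenbasis gives $\tr(YD)=0$. With (\ref{copies}), this proves the first part of Theorem 2 on $NJ$ copies of $\psi$.

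The second part is best seen in terms of a game. Ask each observer either for the main measurement or for a yes/no test of one of the properties in (\ref{chain}). Forbid the pairs of answers that have probability zero in the ideal experiment. Suppose the players use a maximally entangled state of any dimension, with arbitrary measurements. After Bob's effects are transposed, answers with effects $E$ and $F$ have probability $\tau(EF)$, where $\tau$ is the normalized trace. Let $\varepsilon$ be the largest probability of a forbidden pair, given its questions.

Take a pair $(a,b)$ obeying (\ref{two}). Write $A,B$ for the players' effects of these two answers, and $Q,P',P,Q'$ for their effects of ``yes'' in the four tests. Then
\begin{align*}
AB={}&A(1-Q)B+AQ(1-P')B\\
&+AQP'(1-P)B+AQP'(1-Q')PB\\
&+AQP'Q'PB .
\end{align*}
Each term contains the product $EF$ of a forbidden pair, and its other factors are contractions. Since $\tau(EF^2E)\le\tau(EF)$, we obtain
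\begin{equation}
\tau(AB)\le5\sqrt\varepsilon .
\label{five}
\end{equation}
Pairs obeying (\ref{one}) need only three terms, and pairs that are themselves forbidden need only one. If the ideal state has equal nonzero Schmidt coefficients, restrict all operators to its supports and apply (\ref{five}) to the ideal experiment, with $\varepsilon=0$. Every contradictory run then has probability zero. This completes the proof of Theorem 2.

The game itself is of some interest. Renner \emph{et al.} \cite{Renner} showed that copies of any pure entangled state can give fully nonlocal correlations. Lalonde \cite{Lalonde} found the first game that can be won with certainty, but not with a maximally entangled state. R.~Chen \cite{RChen} and Man\v{c}inska \cite{Mancinska} gave further games of this kind. Those games are built around particular Schmidt spectra. Theorem 2 supplies one for every spectrum that is not flat.

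\medskip\noindent\textbf{Corollary.} \emph{For every pure state with two unequal nonzero Schmidt coefficients, there is a game that finitely many copies of it win with certainty, while no local model and no maximally entangled state does. Each player has just one question with more than two answers. A game with fewer than two such questions in total has a perfect local strategy whenever it has a perfect finite-dimensional quantum one.}
\medskip

For the first claim use the measurements of Theorem 2, with $n_A$ and $n_B$ outcomes. Summing (\ref{five}) over all $(a,b)$ gives $\varepsilon\ge(5n_An_B)^{-2}$, independently of the dimension. Deterministic local strategies are the case of dimension one.

For the last claim we use a theorem of Cleve, H{\o}yer, Toner and Watrous \cite{CHTW}: if all answers are binary, a perfect finite-dimensional quantum strategy implies a perfect local one. Suppose there is one nonbinary question, say Alice's. A perfect strategy may be taken pure and restricted to its Schmidt supports. With Bob's effects transposed, forbidden pairs then obey $ED^{1/2}F=0$.

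Pick a nonzero effect of the nonbinary question and a vector $u\ne0$ in its range, and fix that answer. For a binary question, fix an answer if its effect leaves $D^su$ unchanged for some $s$. Here $s\in\{0,1,2,\dots\}$ for Alice and $s\in\{\frac12,\frac32,\dots\}$ for Bob. The vectors $D^su$ have positive inner products, so no question receives both answers. Suppose a fixed answer is forbidden together with an answer to a binary question of the other player. The effect of the latter then annihilates some $D^{s+1/2}u$, so the opposite answer to that question has been fixed. The fixed answers therefore conflict neither with each other nor with any answer to an unfixed question. The unfixed questions form a binary game, to which \cite{CHTW} applies.

The second step in (\ref{chain}) is still counterfactual, since it concerns a test that is not performed, although its result is already certain. Theorem 1 shows that two observers cannot cover every run with the first step alone. We have not minimized the number of copies in Theorem 2. The best constant in Theorem 1, which lies between 4 and 16, also remains open.

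\end{document}
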